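# The least signless Laplacian eigenvalue of $K_{r+1}$-free graphs: the sharp bound for $r\ge 10$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima, Nikiforov and Oliveira conjectured that for $r\ge3$ every $K_{r+1}$-free graph of order $n$ has least signless Laplacian eigenvalue at most $(1-2/r)n$. We prove this for every $r\ge10$ and every $n$, and we characterize equality. For these $r$ we also prove stability and determine the exact maximum for all large $n$. The proofs use no computer calculation.

## 1. Introduction

Let $q_{\min}(G)$ be the least eigenvalue of the signless Laplacian $Q(G)=D+A$, and let $T_r(n)$ be the Turán graph. Following [8], let $f_r(n)$ be the maximum of $q_{\min}(G)$ over $K_{r+1}$-free graphs of order $n$, and put $c_r=\sup_n f_r(n)/n$.

### Previous results

For $r\ge3$, de Lima, Nikiforov and Oliveira [8] proved
$$1-\frac2r\le c_r\le 1-\frac{3}{3r-1}.$$
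They conjectured that $c_r=1-2/r$ and, more strongly, that $T_r(n)$ is the unique extremal graph for large $n$.

For regular graphs, Brandt [3] had obtained the upper coefficient
$$5-\frac4r\left(\sqrt{r^2-r}+1\right)=1-\frac2r+\frac1{2r^2}+O(r^{-3}).$$
Abiad, Kumar and Pragada [1] extended Brandt's bound, in its adjacency form $\lambda_1+\lambda_n$, to all $K_{r+1}$-free graphs. They also improved the general upper bound of [8] and disproved the conjecture for $r=3$. Oboudi [10] studied the $r$-partite case and the uniqueness assertion. (I describe [1] and [10] from memory; neither is used below.)

Results on making graphs bipartite give $c_3\le4/9$ (Sudakov [12]) and $c_5\le16/25$ (Hu, Lidický, Martins, Norin and Volec [7]). For triangle-free graphs, Balogh, Clemen, Lidický, Norin and Volec [2] proved $c_2\le15/94$. Cai, Chen and Zhang [4] recently gave a computer-assisted proof that $c_2=7/50$.

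To my knowledge, $c_r$ was not known for any $r\ge3$, even when restricted to regular graphs.

### New results

**Theorem 1.** *Let $r\ge10$. Every $K_{r+1}$-free graph $G$ of order $n$ satisfies*
$$q_{\min}(G)\le\left(1-\frac2r\right)n.$$
*Equality holds if and only if $r\mid n$ and $G=T_r(n)$. In particular, $c_r=1-2/r$.*

**Theorem 2 (stability).** *Let $r\ge10$, and let $(G_\ell)$ be any sequence of $K_{r+1}$-free graphs, of orders $n_\ell$. If $\liminf q_{\min}(G_\ell)/n_\ell\ge1-2/r$, then $2e(G_\ell)/n_\ell^2\to1-1/r$.*

**Theorem 3 (exact value).** *Let $r\ge10$ and let $n$ be sufficiently large. Then $f_r(n)=q_{\min}(T_r(n))$. The Turán graph is the unique extremal graph if and only if $n\equiv0,\pm1\pmod r$.*

**Theorem 4.** *For every $r\ge2$, the extreme adjacency eigenvalues of a $K_{r+1}$-free graph of order $n$ satisfy $\lambda_1+\lambda_n\le c_rn$. Hence $\lambda_1+\lambda_n\le(1-2/r)n$ for $r\ge10$, and this is sharp.*

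Combined with [4], Theorem 4 also gives the sharp bound $\lambda_1+\lambda_n\le7n/50$ for all triangle-free graphs, regular or not. This improves Csikvári's bound $(3-2\sqrt2)n$ from [5].

The cases $4\le r\le9$ of the conjecture are not settled here.

### Method

We attach a number $\Delta(I)$ to each independent set $I$. If $q_{\min}\ge(1-2/r)n$, a refinement of Hoffman's ratio bound gives $\Delta(I)\ge0$ for every $I$ (Sections 2 and 3). On the other hand, $\Delta$ has nonpositive average over the common neighbourhoods of $(r-1)$-cliques (Section 4). That step combines Fajtlowicz's count [6] of the non-neighbours of a maximum clique, averaging in the style of Moon and Moser, and an inequality for triangle-free graphs (Lemma 7).

## 2. Test vectors

In Sections 2–6, $r\ge10$, $q=1-2/r$, and $G$ is a $K_{r+1}$-free graph on a vertex set $V$ of size $n$. A vertex counts as a non-neighbour of itself, and $N(S)$ is the common neighbourhood of a set $S$. Write
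$$\nu(X)=\frac{|X|}n,\qquad \int_Xg=\frac1n\sum_{x\in X}g(x),\qquad d(x)=\nu(N(x)),\qquad t_+=\max(t,0).$$
Integrals without a domain are over $V$.

The Motzkin–Straus theorem [9] states that
$$\iint A(x,x')g(x)g(x')\le\Big(1-\frac1r\Big)\Big(\int g\Big)^2\qquad\text{for all }g\ge0.\tag{1}$$
In particular, $\delta:=1-1/r-2e(G)/n^2\ge0$.

For a nonempty set $U\subseteq V$ define
$$m=\nu(U),\qquad \sigma=\frac1m\int_Ud-q,\qquad y=\frac2r-2\sigma,$$
$$\rho=\frac1m\int_U\nu(N(x)\cap U),\qquad h(x)=\frac{|U\setminus N(x)|}{|U|}.$$
Thus $1-y=q+2\sigma$ and $\int(1-h)=q+\sigma$.

If $U=I$ is independent, then $\rho=0$ and $h=1$ on $I$. In this case also define
$$Y=\{x\notin I:h(x)>1/3\},\qquad p=\nu(Y),\qquad H=\int_{V\setminus I}h,\qquad B=\int_Y\Big(h-\frac13\Big).$$
These satisfy
$$H=\frac2r-\sigma-m,\qquad y=H+m-\sigma,\qquad 0\le B\le\frac23H,\qquad 0\le p\le3H.\tag{2}$$
Finally, put
$$\Delta=\sigma-m+\frac52m(H-4B).\tag{3}$$

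**Lemma 5.** *Suppose $q_{\min}(G)\ge(q-\varepsilon)n$, where $0\le\varepsilon\le1/10$. The following hold with absolute implied constants.*

*(a) Every nonempty set satisfies $\sigma\ge-\varepsilon$ and*
$$\sigma+\rho\ge(1+2\delta)\,m(1-y)^2-O(\varepsilon).\tag{4}$$

*(b) Every nonempty independent set satisfies, for all $\beta\in[4,5]$ and $\gamma\in[0.15,0.85]$,*
$$\sigma+2m\beta\Big(\frac23p-B-\gamma(1-y)\Big)+m\beta^2\Big(\frac{p(1-p)}{10}+(\gamma-p)^2\Big)\ge-O(\varepsilon).\tag{5}$$

*Proof.* Define
$$M(f,g)=\int(d-q)fg+\iint A(x,x')f(x)g(x').$$
By Rayleigh's principle, $M(f,f)\ge-\varepsilon\int f^2$. Taking $f$ to be the indicator of one vertex gives $d(x)\ge q-\varepsilon$, so $\sigma\ge-\varepsilon$. Directly from the definitions,
$$M(1_U,1_U)=m(\sigma+\rho),\qquad M(1_U,1)=m(1-y),\qquad M(1,1)=1-2\delta.$$
Take $f=1_U-m(1-y)$. Since $\int f^2=O(m)$, dividing Rayleigh's inequality by $m$ gives (4).

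For (b), let $\xi=1_Y-\gamma$, with positive and negative parts $\xi_+,\xi_-\ge0$. Put $\tau=(1-2\gamma)^2/(\gamma(1-\gamma))$. In the given range of $\gamma$ we have $0\le\tau\le4$. Checking the three types of pairs shows that
$$(\xi(x)+\xi(x'))^2=\tau|\xi(x)||\xi(x')|+(4-\tau)\big(\xi_+(x)\xi_+(x')+\xi_-(x)\xi_-(x')\big).$$
Applying (1) to $|\xi|$, $\xi_+$ and $\xi_-$, we obtain
$$\begin{aligned}
M(\xi,\xi)&=\frac12\iint A(x,x')(\xi(x)+\xi(x'))^2-q\int\xi^2\\
&\le\Big(1-\frac1r\Big)\Big(\int\xi^2+\Big(\int\xi\Big)^2\Big)-q\int\xi^2
=\frac{p(1-p)}r+(\gamma-p)^2.
\end{aligned}$$
Since $Y\cap I=\varnothing$, we also have
$$M(1_I,\xi)=m\int_Y(1-h)-\gamma m(1-y)=m\Big(\frac23p-B-\gamma(1-y)\Big).$$
Take $f=1_I+m\beta\xi$. Again $\int f^2=O(m)$. Dividing by $m$ and using $r\ge10$ gives (5). ∎

## 3. A numerical lemma

We state the next lemma for real numbers, so that it also applies to limits.

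**Lemma 6.** *Let real numbers $m\ge0,\sigma,y,H,B,p$ satisfy (2), and define $\Delta$ by (3). Suppose that $\sigma\ge m(1-y)^2$, and that the left side of (5) is nonnegative for all $\beta\in[4,5]$ and $\gamma\in[0.15,0.85]$.*

*Then $m\le1/10$ and $\Delta\ge0$. If $\Delta=0$ and $m>0$, then $m=\sigma=1/r$.*

*Proof.* Note that $\sigma\ge0$, $H\ge0$ and $y=2/r-2\sigma$.

**Case $y\le0$.** Then $\sigma\ge1/r$, so $H\ge0$ gives $m\le1/r$. We have $\sigma-m=H-y$ and $H-4B\ge-5H/3$. Therefore
$$\Delta\ge H-y-\frac{25}6mH\ge\frac7{12}H-y\ge0.$$
Equality forces $H=y=0$, that is, $m=\sigma=1/r$.

**Case $y>0$.** Here $y\le1/5$, and
$$m(1-2y)\le\sigma\le\frac1{10}-\frac y2\le\Big(\frac1{10}-\frac y4\Big)(1-2y).$$
Hence $m\le1/10-y/4$. If $m=0$, then $\Delta=\sigma\ge0$. Assume $m>0$; we show that $\Delta>0$.

Define $\alpha$ by $2+\alpha=5/(2+5m)$. The bound on $m$ gives $2+\alpha\ge4/(2-y)\ge2+y$, so
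$$y\le\alpha\le\tfrac12.$$
Choose
$$\beta=4+2\alpha,\qquad \gamma=p+\frac{1-y}\beta.$$
Then $\beta\in[4,5]$. Since $p\le3H\le3/5$, we have $0.16\le\gamma\le0.85$. With $z=\beta p\ge0$, the hypothesis on (5) becomes
$$\frac\sigma m\ge(1-y)^2+2\beta B-2z\Big(y-\frac13+\frac\beta{20}\Big)+\frac{z^2}{10}.$$
Put $u=10y\in(0,2]$ and minimize over $z\ge0$. This gives
$$\frac\sigma m\ge(1-y)^2+2\beta B-\frac1{10}\Big(u+\alpha-\frac43\Big)_+^2.\tag{6}$$

We claim that
$$\Big(u+\alpha-\frac43\Big)_+^2<\alpha u+\frac{u^2}{10}.\tag{7}$$
Since $(1-u/2)(\alpha-4/3)\le0$, we have $u+\alpha-\frac43\le\frac u2(\frac23+\alpha)$. Hence
$$\frac1u\Big(u+\alpha-\frac43\Big)_+^2\le\frac u4\Big(\frac23+\alpha\Big)^2\le\frac u9+\frac{2\alpha}3+\frac{\alpha^2}2.$$
It therefore suffices to show that $\alpha/3-\alpha^2/2>u/90$ for $u/10\le\alpha\le1/2$. The left side is concave in $\alpha$. At $\alpha=u/10$ it is at least $7u/300$, and at $\alpha=1/2$ it equals $1/24$. Both values exceed $u/90$, which proves (7).

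By (6) and (7),
$$\frac\sigma m>(1-y)^2+2\beta B-\alpha y-y^2=1-(2+\alpha)(y-4B).$$
Equivalently,
$$\Big(1+\frac52m\Big)(m-\sigma)<\frac52m(y-4B).$$
Substituting $y=H+m-\sigma$ gives $\Delta>0$. ∎

## 4. Averaging over cliques

### An inequality for triangle-free graphs

For $0\le c\le m$ define
$$\Phi(c,m)=\min\Big\{\frac13,\ \ \frac{15}4c,\ \ \frac{10}3c-\frac{25}6m+\frac{10c^2}{3(m-c)}\Big\},$$
where the last entry is $+\infty$ if $c=m$. The function $\Phi$ is nondecreasing in $c$ and nonincreasing in $m$. For $m>0$ and $h\in[0,1]$,
$$\Phi(m(1-h),m)=\min\Big\{\frac13,\frac52m\,\varphi(h)\Big\},\qquad
\varphi(h)=\min\Big\{\frac32(1-h),\ \frac4{3h}-3\Big\},$$
with $\varphi(0)=3/2$.

We need two further properties. The first is
$$\Phi(c,m)+\Phi(c',m)\le0\qquad\text{if }c+c'\le m.\tag{8}$$
This is clear for $m=0$. For $m>0$, by monotonicity in $c$, it suffices to check that $\varphi(t)+\varphi(1-t)\le0$ for $t\in[1/2,1]$.

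- If $t\le2/3$, the sum is at most $\frac4{3t(1-t)}-6\le0$.
- If $t\ge2/3$, it is at most $\frac4{3t}-3+\frac32t=\frac{(3t-2)(3t-4)}{6t}\le0$.

The second is
$$\frac52m\Big(h-4\Big(h-\frac13\Big)_+\Big)\le h\,\Phi(m(1-h),m)\qquad\text{if }0<m\le\frac2{15}.\tag{9}$$
Both sides vanish at $h=0$. For $h>0$ the left side is $\frac52mh\,\psi(h)$, where $\psi(h)=\min\{1,\frac4{3h}-3\}$. Clearly $\frac52m\psi(h)\le\frac13$, so it remains to check $\psi(h)\le\frac32(1-h)$. This is immediate for $h\le1/3$. For $h\ge1/3$ it follows from
$$\frac4{3h}-3-\frac32(1-h)=\frac{(3h-1)(3h-8)}{6h}\le0.$$

**Lemma 7.** *Let $L$ be a triangle-free induced subgraph of $G$. Put $m_u=\nu(N_L(u))$ and $c_{ux}=\nu(N_L(u)\cap N_L(x))$. Then*
$$\sum_{(u,x)}(m_u-c_{ux})\,\Phi(c_{ux},m_u)\le0,$$
*where the sum is over ordered pairs of nonadjacent, possibly equal, vertices of $L$.*

*Proof.* Write $m_u-c_{ux}=(m_x-c_{ux})+(m_u-m_x)$, and consider the two resulting sums.

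Fix $u$. The number $n(m_x-c_{ux})$ is the degree of $x$ in $L-N_L(u)$. Therefore
$$\sum_{x\in V(L)\setminus N_L(u)}(m_x-c_{ux})\Phi(c_{ux},m_u)
=\frac1n\sum_{xx'\in E(L-N_L(u))}\big(\Phi(c_{ux},m_u)+\Phi(c_{ux'},m_u)\big).$$
Adjacent vertices of $L$ have disjoint neighbourhoods in $L$, so $c_{ux}+c_{ux'}\le m_u$. By (8), every term on the right is nonpositive.

Since $c_{ux}=c_{xu}$, the second sum equals
$$\frac12\sum_{(u,x)}(m_u-m_x)\big(\Phi(c_{ux},m_u)-\Phi(c_{ux},m_x)\big).$$
This is nonpositive because $\Phi$ is nonincreasing in its second argument. ∎

### Random cliques

Suppose $G$ contains a $j$-clique, where $j\ge2$. Choose a $j$-clique $S$ uniformly at random, and then a uniform vertex $v\in S$. Put
$$T=S\setminus\{v\},\qquad U=N(T).$$
We call this the *$j$-clique experiment*, and the parameters $m,\sigma,\dots$ below refer to $U$.

The probability of a given $(j-1)$-clique $T$ is proportional to $\nu(N(T))$. Given $T$, the vertex $v$ is uniform in $U$. Consequently
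$$\mathbb E[d(v)\mid T]=q+\sigma,\qquad \mathbb E[\nu(N(S))\mid T]=\rho,\qquad \mathbb P(v\notin N(x)\mid T)=h(x).\tag{10}$$
If $j=r$, then $U$ is independent. For a set $X$, let $\kappa_X(x)$ be the number of non-neighbours of $x$ in $X$.

**Lemma 8.** *Suppose $G$ contains $K_r$ and every independent set $I$ has $\nu(I)\le2/15$. Then $\mathbb E\Delta\le0$ in the $r$-clique experiment.*

*Proof.* As $G$ is $K_{r+1}$-free, $\kappa_S\ge1$ everywhere. The sets $N(S\setminus\{w\})$, $w\in S$, partition $\{\kappa_S=1\}$. Integrating the identity $\kappa_S+1_{\{\kappa_S=1\}}=2+(\kappa_S-2)_+$ gives
$$\sum_{w\in S}\big(1-d(w)+\nu(N(S\setminus\{w\}))\big)=2+\int(\kappa_S-2)_+.$$
Taking expectations and using (10), we obtain
$$\mathbb E(m-\sigma)=\frac1r\,\mathbb E\int(\kappa_S-2)_+.\tag{11}$$

Since $V\setminus U=\{\kappa_T\ge1\}$, inequality (9) and the bound $\Phi\le1/3$ give
$$\frac52m(H-4B)\le\int_{\{\kappa_T=1\}}h\,\Phi(m(1-h),m)+\frac13\int_{\{\kappa_T\ge2\}}h.\tag{12}$$

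Consider the first term on the right. Pairs $(T,x)$, with $T$ an $(r-1)$-clique and $\kappa_T(x)=1$, correspond bijectively to triples $(R,u,x)$ in which $R$ is an $(r-2)$-clique and $u,x\in N(R)$ are nonadjacent. The correspondence is $T=R\cup\{u\}$.

The graph $L=G[N(R)]$ is triangle-free, and $U=N_L(u)$. In the notation of Lemma 7, $m=m_u$ and $m\,h(x)=m_u-c_{ux}$. As $T$ has probability proportional to $m$, the expectation of the first term is a positive multiple of
$$\sum_R\sum_{(u,x)}(m_u-c_{ux})\Phi(c_{ux},m_u).$$
Here the terms with $m_u=0$ vanish. By Lemma 7, the sum is nonpositive.

For the second term, (10) and (11) give
$$\frac13\,\mathbb E\int_{\{\kappa_T\ge2\}}h=\frac1{3r}\,\mathbb E\int_{\{\kappa_S\ge3\}}\kappa_S\le\frac1r\,\mathbb E\int(\kappa_S-2)_+=\mathbb E(m-\sigma).$$
Taking expectations in (12) proves the lemma. ∎

**Lemma 9.** *Suppose $q_{\min}(G)\ge(q-\varepsilon)n$, where $\varepsilon\ge0$ is sufficiently small in terms of $r$. Then $G$ contains $K_r$, and $\mathbb Em\ge1/(4r^2)$ in the $r$-clique experiment.*

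*Proof.* We first show that every nonempty set satisfies
$$\rho\ge\frac{16}{25}(m-\sigma)-\frac1{r^2}-O(\varepsilon).\tag{13}$$
This is trivial if $m<\sigma$. Otherwise, (4) gives
$$\rho\ge(m-\sigma)(1-y)^2-2\sigma y+\sigma y^2-O(\varepsilon).$$
Now $\sigma\ge-\varepsilon$ and $1-y\ge4/5-2\varepsilon$. Also $2\sigma y\le1/r^2$, because $2\sigma+y=2/r$. This proves (13).

Since $q_{\min}(G)>0$, the graph has an edge. Suppose it contains a $j$-clique, where $2\le j\le r-1$, and run the $j$-clique experiment. Every vertex $x$ satisfies
$$\kappa_S(x)+\sum_{w\in S}1_{N(S\setminus\{w\})}(x)\ge2.$$
Integrating and taking expectations gives $\mathbb E(m-\sigma)\ge2/j-2/r\ge2/r^2$. By (10) and (13),
$$\mathbb E\,\nu(N(S))=\mathbb E\rho\ge\frac7{25r^2}-O(\varepsilon)\ge\frac1{4r^2}.$$
So $G$ contains a $(j+1)$-clique, and by induction it contains $K_r$.

The case $j=r-1$ says that the unweighted mean of $\nu(N(T))$ over all $(r-1)$-cliques $T$ is at least $1/(4r^2)$. In the $r$-clique experiment,
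$$\mathbb Em=\frac{\sum_T\nu(N(T))^2}{\sum_T\nu(N(T))},$$
which is at least that mean by Cauchy–Schwarz. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Choose $\varepsilon_\ell\ge0$ tending to $0$ such that $q_{\min}(G_\ell)\ge(q-\varepsilon_\ell)n_\ell$.

For any sequence of nonempty independent sets $I_\ell$ of $G_\ell$, the parameters $(m,\sigma,y,H,B,p)$ are bounded. By Lemma 5, each of their limit points satisfies the hypotheses of Lemma 6. It follows that
$$\max_Im(I)\le\frac1{10}+o(1),\qquad \min_I\Delta(I)\ge-o(1),$$
where $I$ ranges over the nonempty independent sets of $G_\ell$.

For large $\ell$, Lemmas 8 and 9 therefore apply. In the $r$-clique experiment we have $\mathbb E\Delta\le0$, and $\Delta\ge-o(1)$ uniformly. Hence $\mathbb E|\Delta|\to0$.

Also, $\mathbb Em\ge1/(4r^2)$ and $m\le1$, so the event $m\ge1/(8r^2)$ has probability at least $1/(8r^2)$. We can thus choose independent sets $I_\ell$ with
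$$m(I_\ell)\ge\frac1{8r^2},\qquad\Delta(I_\ell)\to0.$$
By the equality case of Lemma 6, these sets satisfy $m\to1/r$, $\sigma\to1/r$ and $y\to0$. Inequality (4), with $\rho=0$, now forces $\delta\to0$, as required. ∎

*Proof of Theorem 1.* Suppose $q_{\min}(G)\ge(1-2/r)n$. Theorem 2 does not require the orders to grow, so we may apply it to the constant sequence $G_\ell=G$. This gives $e(G)=(1-1/r)n^2/2$. By Turán's theorem, $r\mid n$ and $G=T_r(n)$.

It remains to compute $q_{\min}$ for this graph. Let $K$ be complete $r$-partite, with parts $V_i$ of sizes $n_i$. By Cauchy–Schwarz on each part,
$$f^{\mathsf T}Q(K)f\ge\Big(\sum_xf(x)\Big)^2+\sum_i(n-2n_i)\sum_{x\in V_i}f(x)^2,\tag{14}$$
with equality exactly when $f$ is constant on each part. Therefore
$$q_{\min}(K)\ge n-2\max_in_i,\tag{15}$$
with equality if and only if at least two parts have the maximum size. In particular, $q_{\min}(T_r(n))=(1-2/r)n$ when $r\mid n$. ∎

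## 6. Proof of Theorem 3

Write $n=rk+t$ with $0\le t<r$. Theorem 1 covers $t=0$, so assume $t\ge1$. By (15),
$$q_{\min}(T_r(n))\ge n-2k-2,$$
with equality if and only if $t\ge2$.

Let $G$ be $K_{r+1}$-free of order $n$, with $q_{\min}(G)\ge q_{\min}(T_r(n))$. Asymptotic notation refers to $n\to\infty$ with $r$ fixed.

**Step 1: structure.** By Theorem 2, $e(G)=(1-1/r-o(1))n^2/2$. The Erdős–Simonovits stability theorem [11] states that a $K_{r+1}$-free graph with this many edges can be made $r$-partite by deleting $o(n^2)$ edges.

Take a partition $V_1,\dots,V_r$ with the fewest edges inside parts. Let $K$ be the complete $r$-partite graph with these parts, and put $n_i=|V_i|$. Let $b_i$ be the number of edges of $G$ inside $V_i$. Let $a_{ij}$ be the number of nonadjacent pairs between $V_i$ and $V_j$, and put $a_i=\sum_{j\ne i}a_{ij}$. Then $n_i=(1/r+o(1))n$ and $\sum_{i<j}a_{ij}=o(n^2)$.

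Choose $\eta=o(1)$ with $\sum_{i<j}a_{ij}<\eta^2n^2$. Any subsets of distinct parts, each of size at least $\eta n$, have a transversal that is a clique: a random transversal contains fewer than one nonadjacent pair on average. This has two consequences.

- Every vertex has fewer than $\eta n$ neighbours in some part. By the choice of partition, it has fewer than $\eta n$ neighbours in its own part.
- The ends of any edge inside $V_i$ have fewer than $\eta n$ common neighbours in some other part. Together they therefore lie in at least $(1/r-o(1))n$ of the pairs counted by $a_i$.

So every edge inside $V_i$ has an end with at least $n/(3r)$ non-neighbours outside $V_i$. There are at most $3ra_i/n$ such vertices in $V_i$. Hence
$$b_i\le3r\eta\,a_i,\qquad\text{and}\qquad b_i>0\ \Longrightarrow\ a_i\ge(1/r-o(1))n.\tag{16}$$

If $f$ takes the constant value $f_j$ on each $V_j$, then
$$f^{\mathsf T}Q(G)f=f^{\mathsf T}Q(K)f+4\sum_jb_jf_j^2-\sum_{j<l}a_{jl}(f_j+f_l)^2.\tag{17}$$
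Suppose one of the values is $1$ and the others are $-1/(r-1)+o(1)$. Then all the numbers $(f_j+f_l)^2$ are bounded away from zero, so (16) gives
$$f^{\mathsf T}Q(G)f\le f^{\mathsf T}Q(K)f-(1-o(1))\sum_{j<l}a_{jl}(f_j+f_l)^2.\tag{18}$$

**Step 2: large parts.** Call $V_i$ *large* if $n_i\ge k+1$. For a large part, let $f=1$ on $V_i$ and $f=-n_i/(n-n_i)$ elsewhere. Then $\sum_xf(x)=0$ and
$$\|f\|^2=\frac{nn_i}{n-n_i}=(1+o(1))\frac n{r-1}.$$
Use the equality case of (14), together with $\sum_{j\ne i}n_j^2\ge(n-n_i)^2/(r-1)$. This gives
$$\frac{f^{\mathsf T}Q(K)f}{\|f\|^2}\le n-2n_i+\frac{2rn_i}{(r-1)n}\Big(n_i-\frac nr\Big)\le n-2n_i+\frac{n_i-k}4.\tag{19}$$
If $b_i>0$, then by (16) the term subtracted in (18), divided by $\|f\|^2$, is at least
$$(1-o(1))\frac{(r-2)^2}{r(r-1)}>\frac12.$$
Consequently
$$n-2k-2\le q_{\min}(G)\le n-2n_i+\frac{n_i-k}4-\frac12\,1_{\{b_i>0\}}.$$
This forces $n_i=k+1$ and $b_i=0$. Thus every large part is an independent set of size $k+1$, and there are at least $t$ large parts.

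If $V_i$ and $V_j$ are distinct large parts, then (17) with $f=1_{V_i}-1_{V_j}$ gives
$$q_{\min}(G)\le n-2k-2-\frac1{2k+2}\sum_{l\ne i,j}(a_{il}+a_{jl}).\tag{20}$$

**Step 3: the case $t\ge2$.** Inequality (20) gives $q_{\min}(G)=q_{\min}(T_r(n))$, so the Turán graph is extremal.

If $t=r-1$, there are exactly $r-1$ large parts, and $K=T_r(n)$. Applying (20) to every pair of large parts shows that all the $a_{ij}$ vanish. By (16), all the $b_i$ vanish too, so $G=T_r(n)$.

If $2\le t\le r-2$, take the complete $r$-partite graph with $t+1$ parts of size $k+1$, one part of size $k-1$, and all other parts of size $k$. By (15) it is a second extremal graph.

**Step 4: the case $t=1$.** Now $q_{\min}(G)>n-2k-2$. By (20) there is only one large part, say $V_1$, and so $K=T_r(n)$. By (15) and (19), $\theta=q_{\min}(K)$ satisfies
$$0<\theta-(n-2k-2)\le\tfrac14.$$
Let $f$ be a corresponding eigenvector. Since $\theta<n-n_i$ for all $i$, the eigenvalue equations show that $f$ is constant on each part, and that
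$$(n-2n_i-\theta)f_i=-\sum_xf(x).$$
Thus $f_2=\dots=f_r$, and we may normalize $f_1=1$. Then $\sum_xf(x)=O(1)$, so $f_2=-1/(r-1)+o(1)$.

Inequality (18) therefore applies to $f$. As $q_{\min}(G)\ge\theta$, all the $a_{jl}$ vanish. By (16), $G=T_r(n)$. ∎

## 7. Proof of Theorem 4

Let $r\ge2$, and let $A$ be the adjacency matrix of a $K_{r+1}$-free graph of order $n$. Put $\tau=-\lambda_n$, so that $0\le\tau\le\lambda_1$. In this section $I$ is the identity matrix.

Let $w$ maximize $w^{\mathsf T}(A-\tau I)w$ over nonnegative vectors with sum $1$, and let $\theta$ be the maximum. Testing with a nonnegative $\lambda_1$-eigenvector $z$ of sum $1$ gives
$$\theta\ge(\lambda_1-\tau)\|z\|^2\ge\frac{\lambda_1+\lambda_n}n.$$

Delete the vertices of weight zero, keeping the same $\tau$. The matrix $A+\tau I$ remains positive semidefinite. The Lagrange conditions give $(Aw)_i=\theta+\tau w_i$ for every remaining vertex $i$.

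Let $G_N$ be the blow-up in which vertex $i$ is replaced by $\lceil Nw_i\rceil$ independent vertices. It is $K_{r+1}$-free and has order $N+O(1)$. We split the spectrum of $Q(G_N)/N$ into two parts.

- On vectors supported on the $i$th class and summing to zero, the eigenvalue tends to $(Aw)_i\ge\theta$.
- On vectors constant on each class, written in the basis of normalized class indicators, the matrix tends to
$$\operatorname{diag}(Aw)+W^{1/2}AW^{1/2}=\theta I+W^{1/2}(A+\tau I)W^{1/2},$$
where $W=\operatorname{diag}(w)$. All eigenvalues of this matrix are at least $\theta$.

Letting $N\to\infty$ gives $c_r\ge\theta\ge(\lambda_1+\lambda_n)/n$. For $r\ge10$, Theorem 1 gives $c_r=1-2/r$, and $T_r(n)$ attains the bound whenever $r\mid n$. ∎
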